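\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\overline 0}}
\newcommand{\god}{\mathfrak g_{\overline 1}}
\newcommand{\Ug}{U(\mathfrak g_{\mathbb C})}
\newcommand{\Uev}{U(\mathfrak g_{\overline 0,\mathbb C})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Smi}{\mathsf S}
\newcommand{\eps}{\varepsilon}
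\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Superfunctions on locally convex Lie supergroups]
{Positive definite superfunctions on locally convex Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\g)$ be a Harish--Chandra pair modeled on an arbitrary locally convex space. We prove that positive definite smooth (resp., analytic) superfunctions on $(G,\g)$ correspond to cyclic smooth (resp., analytic) unitary representations, provided that $[x,x]$ generates a one-parameter subgroup for every odd $x$. This covers every Lie supergroup with an exponential map. It removes both the Fr\'echet hypothesis and the Trotter property from a theorem of Neeb and Salmasian.

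In the smooth case the proviso cannot be dropped. We construct a Fr\'echet Harish--Chandra pair with a positive definite smooth superfunction that is not a matrix coefficient of any smooth unitary representation.

For analytic pairs with $G$ 1-connected, and under the same proviso, we show that a positive functional on $\Ug$ is integrable if and only if its restriction to $\Uev$ is the Taylor series of an analytic function on $G$.
\end{abstract}

\maketitle

\section{Introduction}

In a unitary representation of a Lie supergroup the odd elements act by unbounded operators, so their common domain is part of the data. Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV} describe the supergroup by its Harish--Chandra pair $(G,\g)$ and take as domain the space $\sH^\infty$ of smooth vectors of $G$. Natural constructions usually produce the odd operators on a smaller space. One therefore needs a \emph{stability theorem}, which says that they extend to $\sH^\infty$ and preserve it.

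Stability was proved for finite-dimensional pairs in \cite{CCTV} and for Banach pairs in \cite{MNS}. In \cite{NS13} it was proved when $\g$ is a Fr\'echet space and $G$ has the \emph{Trotter property}, meaning that $(e^{tx/n}e^{ty/n})^n$ converges to $e^{t(x+y)}$ locally uniformly in $t$. Under these two hypotheses Neeb and Salmasian obtained a Gelfand--Naimark--Segal (GNS) theorem for positive definite superfunctions \cite[Thm 6.16]{NS}. A $\Z_2^n$-graded version appears in \cite{MS}.

The argument of \cite{NS13} identifies $\sH^\infty$ with the common domain of all products of infinitesimal generators. Neeb, Salmasian and Zellner \cite[Sec. 1]{NSZ} later proved this identification for smooth representations of all Fr\'echet--Lie groups with an exponential map. The removal of the Trotter property in the Fr\'echet case should thus be credited essentially to them. Their proof uses Baire category, and they show by an example that the identification fails for more general model spaces. This approach leaves out groups of compactly supported maps or diffeomorphisms on noncompact manifolds, as well as direct limits of finite-dimensional groups.

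\subsection{Our main results}
We impose no condition on the model space. The only hypothesis on $(G,\g)$ is the following one.
\begin{itemize}
\item[(E)] For every $x\in\god$ there is a smooth homomorphism $\gamma:\R\to G$ with $\gamma'(0)=[x,x]$.
\end{itemize}
It holds whenever $G$ has an exponential map, and the definition of a Lie supergroup in \cite{NS} requires one.

The first main result (Theorem \ref{thm-gns}) is the smooth and analytic GNS theorem for every pair satisfying (E). It rests on a stability theorem of the same generality (Theorem \ref{thm-stab}). Its proof differentiates the odd operators directly, by means of the inequality $2\|\rho(x)u\|^2\le\|u\|\,\|\rho([x,x])u\|$. The joint smoothness in $\g^n\times G$ that is part of the definition of a superfunction need not be assumed, because it follows from positivity.

The second main result (Theorem \ref{thm-moment}) concerns the moment problem for an analytic pair with $G$ 1-connected. In \cite[Thm 7.3]{NS} it is solved when $\g$ is Fr\'echet and $G$ is a BCH--Lie group, in terms of the convergence of all the series $\sum_n|\lambda(D_1y^nD_2)|/n!$ on one neighborhood of $0$. We drop both assumptions and show that only the restriction of a positive functional $\lambda$ to $\Uev$ matters. For BCH--Lie groups a bound on the moments $\lambda(y^n)$, $y\in\gev$, is necessary and sufficient (Corollary \ref{cor-bch}). Already for $\god=0$ the theorem extends results of Neeb for BCH--Lie groups \cite[Secs. 6, 7]{Ne11}, \cite[App. B]{Ne12}.

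It is natural to ask whether the GNS theorem holds for all Harish--Chandra pairs. The third main result (Theorem \ref{thm-counter}) is that it does not, even for Fr\'echet pairs. To prove this we give a Banach--Lie group a second smooth structure, which has the same topology and a larger Lie algebra. The result is a Fr\'echet--Lie group without an exponential map. Whether completeness of the model space forces an exponential map was a long-standing question \cite[Problem II.1]{Ne06}, recently answered in the negative by Han and Saluta \cite{HS}. Their construction is different and its model space is not metrizable. We know of no earlier Fr\'echet example.

Our counterexample is smooth. We do not know whether (E) can be omitted for analytic representations of analytic pairs.

\subsection{Structure of this article}
Section \ref{sec-calc} fixes the calculus and proves two lemmas on kernels. Sections \ref{sec-stab} and \ref{sec-gns} contain the stability theorem and the GNS theorem. Section \ref{sec-mom} treats the moment problem, and Section \ref{sec-ex} the counterexample. Statement numbers in \cite{NS} refer to the arXiv version of 2012.

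\section{Calculus on locally convex spaces}\label{sec-calc}

Locally convex spaces are Hausdorff and need not be complete. Inner products are linear in the first variable.

\subsection{Smooth and analytic maps}
We use the calculus of \cite{Mi,GN}. A map $F$ on an open subset $M$ of a locally convex space $V$ is $C^1$ if it is continuous and its directional derivatives $\dd F(m,h)=\partial_hF(m)$ exist and are continuous on $M\times V$. It is $C^{k+1}$ if in addition $\dd F$ is $C^k$. When $m$ and $h$ are fixed we write
\[
\Delta_tF:=t^{-1}\big(F(m+th)-F(m)\big).
\]

A map is \emph{analytic} if it extends locally to a holomorphic map on an open subset of $V_\C$. For maps from Fr\'echet spaces into complete spaces this agrees with the definition by power series used in \cite{NS}. Continuous multilinear maps are analytic, compositions of analytic maps are analytic, and the identity theorem holds. A locally uniformly convergent series of continuous complex polynomials with values in a Hilbert space is holomorphic.

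For a point $p$ of a manifold, let $\mathscr J_p$ be the complex span of the functionals $\psi\mapsto\partial_{h_1}\cdots\partial_{h_n}\psi(p)$, $n\ge0$, on germs of smooth functions. The derivatives are taken in a chart. By the chain rule, $\mathscr J_p$ does not depend on the chart.

\subsection{Left invariant differential operators}
Let $G$ be a Lie group with identity $\one$ and Lie algebra $\mathfrak h$. No exponential map is assumed. For $y\in\mathfrak h$ put $L_y\psi(g):=\frac{d}{dt}\big|_{t=0}\psi(g\gamma(t))$, where $\gamma$ is any smooth curve with $\gamma(0)=\one$ and $\gamma'(0)=y$. This extends to a representation $E\mapsto L_E$ of $U(\mathfrak h_\C)$. If $\psi$ is smooth, then $L_{y_1\cdots y_n}\psi(g)$ is smooth in $(y_1,\ldots,y_n,g)$.

Set $\delta_E(\psi):=L_E\psi(\one)$. In a chart we have $\partial_h\psi(g)=L_{\theta(g,h)}\psi(g)$, where $\theta$ is the left Maurer--Cartan form. Induction on the order gives
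\begin{equation}\label{eq-jets}
\mathscr J_\one=\{\delta_E\ :\ E\in U(\mathfrak h_\C)\}.
\end{equation}
In particular, an analytic function $\psi$ on a connected group is determined by the numbers $L_E\psi(\one)$.

Let $(\pi,\sH)$ be a unitary representation of $G$. A vector $u$ is \emph{smooth} (resp., \emph{analytic}) if its orbit map $\pi^u(g):=\pi(g)u$ is. These vectors form the subspace $\sH^\infty$ (resp., $\sH^\omega$). The derived representation on $\sH^\infty$ is $\dd\pi(E)u:=L_E\pi^u(\one)$, so that $L_E\pi^u(g)=\pi(g)\dd\pi(E)u$. Both subspaces are invariant under $\pi$ and $\dd\pi$, and $\dd\pi(y)$ is skew-symmetric for $y\in\mathfrak h$.

\subsection{Kernels}
The first lemma is due to Neeb \cite[Sec. 7]{Ne10}. We include a proof to make clear that it needs no exponential map.

\begin{lemma}\label{lem-smk}
Let $F$ be a map from a manifold $M$ into a Hilbert space. If the kernel $K(m,m'):=\la F(m),F(m')\ra$ is smooth, then $F$ is smooth.
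\end{lemma}

\begin{proof}
We may assume that $M$ is open in a locally convex space $V$. Since $K$ is continuous, so is $F$. As $s,t\to0$, the inner product $\la\Delta_sF,\Delta_tF\ra$ tends to $(\partial_h\otimes\partial_h)K(m,m)$. Hence $\|\Delta_sF-\Delta_tF\|\to0$, and $\partial_hF(m)$ exists. The kernel of $\dd F:M\times V\to\sH$ is $(\partial_h\otimes\partial_{h'})K(m,m')$, which is again smooth. By induction on $k$, every map with a smooth kernel is $C^k$.
\end{proof}

Let $K$ be a smooth function on $M\times M$ and $\delta,\delta'\in\mathscr J_p$. We write $K(\delta,\delta')$ for the result of applying $\delta$ in the first variable and $\overline{\delta'}$ in the second. Call $p$ a \emph{positive point} of $K$ if $K(\delta,\delta)\ge0$ for all $\delta\in\mathscr J_p$. If $K$ is the kernel of a smooth map $F$, then $K(\delta,\delta)=\|\delta F\|^2$, so every point is positive. On a Lie group, differentiation along products of curves gives
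\begin{equation}\label{eq-grpker}
K(g,h)=\psi(h^{-1}g)\quad\Longrightarrow\quad K(\delta_{E},\delta_{E'})=L_{E'^*E}\psi(\one).
\end{equation}
Here $*$ is the antilinear antiautomorphism of $U(\mathfrak h_\C)$ with $y^*=-y$ for $y\in\mathfrak h$.

For related statements on Fr\'echet manifolds see \cite[Sec. 5]{Ne11}, \cite[Thm B.6]{Ne12} and \cite[Thm A.1]{NO}.

\begin{lemma}\label{lem-ank}
Let $M$ be an analytic manifold and $K:M\times M\to\C$ be analytic.
\begin{itemize}
\item[(i)] Near each positive point, $K$ is the kernel of an analytic map into a Hilbert space.
\item[(ii)] The set of positive points is open and closed.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $p\in M$ and a chart, with model space $V$, in which $p=0$. Choose a continuous conjugation invariant seminorm $\nu$ on $V_\C$ such that $K$ extends holomorphically to $\{\nu<3\}\times\{\nu<3\}$ and $|K|\le C$ there. Put $W:=V\cap\{\nu<1\}$. We claim that if $W$ contains a positive point $q$, then $K|_{W\times W}$ is the kernel of an analytic map. All points of $W$ are then positive, so the claim gives both (i) and (ii).

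Let $\sK$ be the Hausdorff completion of $\mathscr J_q$ for the form $K(\cdot,\cdot)$. For $h\in V$ let $F_n(h)\in\sK$ be the class of $\psi\mapsto\frac1{n!}\partial_h^n\psi(q)$. Extend $F_n$ to a complex homogeneous polynomial on $V_\C$. Then $\la F_n(z),F_k(w)\ra$ is the coefficient of $s^nt^k$ in the Taylor series of $K(q+sz,q+t\overline w)$.

If $\nu(z),\nu(w)<2$, this function of $(s,t)$ is holomorphic and bounded by $C$ near the closed unit bidisc. Cauchy's estimate and homogeneity give
\[
\|F_n(z)\|\le\sqrt C\,\big(\nu(z)/2\big)^n\qquad(z\in V_\C).
\]
Hence the $F_n$ are continuous, and $F(q+z):=\sum_nF_n(z)$ is holomorphic for $\nu(z)<2$. Summing the Taylor series yields
\[
\la F(q+z),F(q+w)\ra=K(q+z,q+\overline w).
\]
Since $W\subseteq q+\{\nu<2\}$, the claim follows.
\end{proof}

\begin{corollary}\label{cor-vec}
Let $(\pi,\sH)$ be a unitary representation of a Lie group (resp., an analytic Lie group) and $u\in\sH$. If $g\mapsto\la\pi(g)u,u\ra$ is smooth (resp., analytic) near $\one$, then $u$ is smooth (resp., analytic).
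\end{corollary}

\begin{proof}
The kernel of $\pi^u$ is $\la\pi(h^{-1}g)u,u\ra$, so $\pi^u$ is smooth near $\one$ by Lemma \ref{lem-smk}. Thus $\one$ is a positive point. In the analytic case Lemma \ref{lem-ank} gives an analytic map $F$ with the same kernel near $\one$. There $\pi^u$ is the composition of $F$ with a linear partial isometry, so it is analytic. Left translation carries either property to all of $G$.
\end{proof}

\section{The stability theorem}\label{sec-stab}

\subsection{Harish--Chandra pairs and their representations}

\begin{definition}
A \emph{Harish--Chandra pair} $(G,\g)$ consists of the following data:
\begin{itemize}
\item[(i)] a real $\Z_2$--graded locally convex space $\g=\gev\oplus\god$ with a continuous Lie superbracket;
\item[(ii)] a Lie group $G$ with $\Lie(G)=\gev$;
\item[(iii)] a smooth action $\Ad:G\times\g\to\g$ by even automorphisms, which extends the adjoint action on $\gev$ and whose derivative is the bracket.
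\end{itemize}
The pair is \emph{analytic} if $G$ and this action are analytic.
\end{definition}

Put $y^*:=-y$ for $y\in\gev$ and $x^*:=-ix$ for $x\in\god$. This extends to an antilinear antiautomorphism $D\mapsto D^*$ of $\Ug$. A \emph{$*$-representation} of $\g$ is a representation $\rho$ on a $\Z_2$--graded pre-Hilbert space, with orthogonal homogeneous parts, such that $\la\rho(D)u,w\ra=\la u,\rho(D^*)w\ra$. For odd $x$ we have $x^*x=-\frac i2[x,x]$, and therefore
\begin{equation}\label{eq-basic}
\|\rho(x)u\|^2\le\tfrac12\,\|u\|\,\|\rho([x,x])u\|\qquad(x\in\god).
\end{equation}
This inequality also appears in the proof of \cite[Lem. 6.2]{NS}.

\begin{definition}\label{def-rep}
A \emph{pre-representation} $(\pi,\rho,\sH,\sB)$ of $(G,\g)$ is given by data with the following properties.
\begin{itemize}
\item[(i)] $\pi$ is a unitary representation of $G$ by even operators on the $\Z_2$--graded Hilbert space $\sH$.
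\item[(ii)] $\sB$ is a dense, graded, $G$-invariant subspace of $\sH$ contained in $\sH^\infty$.
\item[(iii)] $\rho$ is a $*$-representation of $\g$ on $\sB$, and $\rho(y)=\dd\pi(y)|_\sB$ for $y\in\gev$.
\item[(iv)] $\pi(g)\rho(x)\pi(g)^{-1}=\rho(\Ad(g)x)$ for $g\in G$ and $x\in\g$.
\end{itemize}
It is a \emph{smooth unitary representation} if $\sB=\sH^\infty$. For an analytic pair, it is an \emph{analytic unitary representation} if $\sB=\sH^\omega$. In these two cases we write $(\pi,\rho,\sH)$.
\end{definition}

Our pre-representations are a variant of those in \cite{MNS,NS13}, adapted to the GNS construction. When $G$ has an exponential map, our smooth and analytic unitary representations are those of \cite[Def. 6.1]{NS}; see Remark \ref{rem-def}.

\subsection{Regularity in the odd directions}

\begin{lemma}\label{lem-cont}
Let $\rho$ be a $*$-representation of $\g$ and $u$ a vector in its domain. If the maps $(x_1,\ldots,x_n)\mapsto\rho(x_1\cdots x_n)u$ are continuous on $\gev^{\,n}$ for all $n$, then they are continuous on $\g^n$ for all $n$.
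\end{lemma}

\begin{proof}
Fix the parities of the $x_j$, and let $k$ of them be odd. We use induction on $k$ and, for fixed $k\ge1$, on $n$. Moving the first odd factor to the front changes $x_1\cdots x_n$ by a sum of products of length $n-1$ with $k$ odd factors, one of which is a bracket. These terms are continuous by induction. So we may assume that $x_1$ is odd.

Put $u':=\rho(x_2\cdots x_n)u$. Both $u'$ and $\rho([x_1,x_1])u'$ involve only $k-1$ odd factors, so they depend continuously on $(x_1,\ldots,x_n)$. By \eqref{eq-basic}, $\rho(x_1)u'$ is continuous at $0$. Since it is multilinear, it is continuous everywhere.
\end{proof}

The next lemma takes the place of the Baire category arguments.

\begin{lemma}\label{lem-key}
Let $(\pi,\sH)$ be a unitary representation of $G$, and let $\mathscr L\subseteq\sH^\infty$ be a subspace invariant under $\pi$ and $\dd\pi$. Let $\beta:\god\times\mathscr L\to\sH$ be a real bilinear map with
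\begin{equation}\label{eq-beta}
\|\beta(x,u)\|^2\le\tfrac12\,\|u\|\,\|\dd\pi([x,x])u\|.
\end{equation}
Then for each $u\in\mathscr L$ the map $(x,g)\mapsto\beta(x,\pi(g)u)$ is smooth on $\god\times G$. Applying $L_y$ to it in the variable $g$ gives $\beta(x,\pi(g)\dd\pi(y)u)$.
\end{lemma}

\begin{proof}
For an open subset $M$ of a locally convex space $V$, let $\mathscr F(M)$ be the set of finite sums of maps
\[
m\mapsto\pi(g(m))\,\dd\pi\big(y_1(m)\cdots y_n(m)\big)u,
\]
where $n\ge0$ and $g:M\to G$, $y_j:M\to\gev$ are smooth. Each $F\in\mathscr F(M)$ takes values in $\mathscr L$ and is smooth as a map into $\sH$. We use two further properties.
\begin{itemize}
\item[(a)] $\dd F\in\mathscr F(M\times V)$. Indeed, $\partial_h\pi(g(m))w=\pi(g(m))\dd\pi(\theta(m,h))w$ for $w\in\sH^\infty$, where $\theta$ is the left logarithmic derivative of $g$.
\item[(b)] If $z:M\to\gev$ is smooth, then $\dd\pi(z)F\in\mathscr F(M)$. Indeed, $\dd\pi(z)\pi(g)=\pi(g)\dd\pi(\Ad(g)^{-1}z)$.
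\end{itemize}
We show that $\Gamma:=\beta(X,F)$ is smooth whenever $X:M\to\god$ is smooth and $F\in\mathscr F(M)$.

\textbf{Step 1.} The map $\Gamma$ is continuous. Fix $m_0\in M$, put $X_0:=X(m)-X(m_0)$, and write
\[
\Gamma(m)-\Gamma(m_0)=\beta(X_0,F(m))+\beta\big(X(m_0),F(m)-F(m_0)\big).
\]
By (b), $\dd\pi([X_0,X_0])F(m)$ is continuous in $m$, and it vanishes at $m_0$. By \eqref{eq-beta} the first term tends to $0$ as $m\to m_0$. So does the second term, by \eqref{eq-beta} and the continuity of $F$ and of $\dd\pi([X(m_0),X(m_0)])F$. Applied on $\god\times M$, this shows that $(x,m)\mapsto\beta(x,F(m))$ is continuous.

\textbf{Step 2.} Fix $m$ and $h$. We have
\[
\Delta_t\Gamma=\beta\big(\Delta_tX,F(m+th)\big)+\beta\big(X(m),\Delta_tF\big).
\]
By Step 1 the first term tends to $\beta(\partial_hX(m),F(m))$ as $t\to0$. For the second term put $z:=[X(m),X(m)]$ and $r_t:=\Delta_tF-\partial_hF(m)$. Then $r_t\in\mathscr L$ by (a), and $r_t\to0$. Moreover $\dd\pi(z)r_t$ stays bounded, because $\dd\pi(z)\Delta_tF$ is a difference quotient of the smooth map $\dd\pi(z)F$. By \eqref{eq-beta}, $\beta(X(m),r_t)\to0$. Therefore
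\begin{equation}\label{eq-leib}
\dd\Gamma=\beta(\dd X,F)+\beta(X,\dd F).
\end{equation}

\textbf{Step 3.} By (a), each term in \eqref{eq-leib} is a map of the same kind as $\Gamma$, defined on $M\times V$. By induction on $k$, all such maps are $C^k$. To finish, take for $M$ a chart of $\god\times G$. The formula for $L_y$ is a case of \eqref{eq-leib}.
\end{proof}

\begin{remark}\label{rem-def}
In \cite[Def. 6.1]{NS}, condition (iv) is imposed only for one element of each component of $G$. This gives the same notion. Suppose that (i)--(iii) hold with $\sB=\sH^\infty$ or $\sB=\sH^\omega$, and let $x\in\god$ and $u,w\in\sB$. By Lemma \ref{lem-key} the function
\[
\psi(g):=\la\rho(\Ad(g)x)\pi(g)u,\pi(g)w\ra
\]
is smooth. With $x':=\Ad(g)x$ and $y':=\Ad(g)y$ we get
\[
L_y\psi(g)=\big\la\big(\rho([y',x'])+\rho(x')\rho(y')-\rho(y')\rho(x')\big)\pi(g)u,\pi(g)w\big\ra=0.
\]
So $\psi$ is constant on each component.
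\end{remark}

\subsection{Extension of pre-representations}

\begin{theorem}\label{thm-stab}
Let $(G,\g)$ be a Harish--Chandra pair satisfying {\upshape(E)}, and let $(\pi,\rho,\sH,\sB)$ be a pre-representation.
\begin{itemize}
\item[(i)] There is a unique smooth unitary representation $(\pi,\rho^\pi,\sH)$ such that $\rho^\pi$ extends $\rho$.
\item[(ii)] If the pair is analytic and $\sB\subseteq\sH^\omega$, then $\rho^\pi$ preserves $\sH^\omega$. Its restriction to $\sH^\omega$ is the unique analytic unitary representation that extends $\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
Any $*$-representation $\rho^\pi$ extending $\rho$ satisfies
\begin{equation}\label{eq-adj}
\la\rho^\pi(z)v,b\ra=\la v,\rho(z^*)b\ra\qquad(z\in\g_\C,\ b\in\sB)
\end{equation}
for all $v$ in its domain. Since $\sB$ is dense, both uniqueness statements follow.

\textbf{Step 1.} Let $x\in\god$, and let $\gamma$ be given by (E). The unitary group $\pi\circ\gamma$ is strongly continuous, because $\sB$ is dense. Its generator extends $\dd\pi([x,x])$. By Nelson's theorem \cite[Thm VIII.11]{RS}, a dense subspace of the domain of the generator that is invariant under the group is a core. Hence for every $v\in\sH^\infty$ there are $b_n\in\sB$ with
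\[
b_n\to v\quad\text{and}\quad\rho([x,x])b_n\to\dd\pi([x,x])v.
\]
By \eqref{eq-basic} the sequence $\rho(x)b_n$ converges. Call its limit $\beta(x,v)$. It satisfies \eqref{eq-beta}, and it is characterized by
\[
\la\beta(x,v),b\ra=\la v,\rho(x^*)b\ra\qquad(b\in\sB).
\]
This formula shows that $\beta$ is well defined and bilinear, and that $\beta(x,\cdot)$ is an odd complex linear extension of $\rho(x)$. Together with Definition \ref{def-rep}(iv) it also gives
\[
\pi(g)\beta(x,v)=\beta(\Ad(g)x,\pi(g)v).
\]
By Lemma \ref{lem-key} the right hand side is smooth in $g$. Thus $\beta(x,v)\in\sH^\infty$.

\textbf{Step 2.} Define operators on $\sH^\infty$ by $\rho^\pi(x):=\beta(x,\cdot)$ for $x\in\god$ and $\rho^\pi(y):=\dd\pi(y)$ for $y\in\gev$. They satisfy \eqref{eq-adj}. By iteration,
\[
\la\rho^\pi(z_1)\cdots\rho^\pi(z_n)v,b\ra=\la v,\rho((z_1\cdots z_n)^*)b\ra,
\]
so $\rho^\pi$ respects the defining relations of $\Ug$. With $x,v,b_n$ as in Step 1 and $w\in\sH^\infty$, formula \eqref{eq-adj} gives
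\[
\la\rho^\pi(x)v,w\ra=\lim_n\la\rho(x)b_n,w\ra=\lim_n\la b_n,\rho^\pi(x^*)w\ra=\la v,\rho^\pi(x^*)w\ra.
\]
Hence $\rho^\pi$ is a $*$-representation, and (i) is proved.

\textbf{Step 3.} For (ii) we argue as in \cite[Lem. 6.3]{NS}. Let $v\in\sH^\omega$, $x\in\god$ and $w:=\rho^\pi(x)v$. Then
\[
\la\pi(g)w,w\ra=\la\pi(g)v,-i\rho^\pi(\Ad(g)x)w\ra.
\]
Since $w\in\sH^\infty$, the linear map $z\mapsto\rho^\pi(z)w$ is continuous by Lemma \ref{lem-cont}. The right hand side is therefore analytic in $g$, and $w\in\sH^\omega$ by Corollary \ref{cor-vec}.
\end{proof}

\section{The GNS construction}\label{sec-gns}

\subsection{Superfunctions and the involutive monoid}
We recall the framework of \cite[Sec. 6]{NS}. Let $\Hom_{\gev}(\Ug,C^\infty(G,\C))$ be the space of linear maps $f:\Ug\to C^\infty(G,\C)$ with $f(yD)=L_yf(D)$ for $y\in\gev$. Such an $f$ is a \emph{smooth} (resp., \emph{analytic}) \emph{superfunction} if the functions
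\[
f^{[n]}(x_1,\ldots,x_n,g):=f(x_1\cdots x_n)(g),\qquad n\ge0,
\]
are smooth (resp., analytic) on $\g^n\times G$. The two spaces of superfunctions are denoted by $C^\infty(G,\g)$ and $C^\omega(G,\g)$.

Write $g\cdot D$ for the action of $G$ on $\Ug$ induced by $\Ad$. The set $\Smi:=G\times\Ug$ is an involutive monoid with
\[
(g,D)(g',D'):=(gg',(g'^{-1}\cdot D)D'),\qquad(g,D)^*:=(g^{-1},g\cdot D^*).
\]
We abbreviate $(g,1)$ to $g$ and $(\one,D)$ to $D$. Then $(g,D)=gD$, $gDg^{-1}=g\cdot D$ and $(gD)^*=D^*g^{-1}$.

Put $\breve f(gD):=f(D)(g)$. We call $f$ \emph{positive definite} if $f(D)=0$ for odd $D$ and
\[
\sum_{j,k}\overline{c_j}\,c_k\,\breve f(s_j^*s_k)\ge0
\]
for all finite families $c_j\in\C$, $s_j\in\Smi$.

The following lemma is a reformulation of \cite[Lems. 6.5, 6.6]{NS}.

\begin{lemma}\label{lem-chain}
Let $f$ be a smooth (resp., analytic) superfunction and $s,s'\in\Smi$. Then $\psi(g):=\breve f(sgs')$ is smooth (resp., analytic), and $L_E\psi(g)=\breve f(sgEs')$ for $E\in\Uev$.
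\end{lemma}

\begin{proof}
Let $s=aD$ and $s'=a'D'$, and put $D_1:=(ga')^{-1}\cdot D$. Then $\psi(g)=f(D_1D')(aga')$. Expanding $D$ and $D'$ into monomials expresses $\psi$ through the maps $f^{[n]}$ and $\Ad$, which gives the first assertion. For $y\in\gev$ and $y':=\Ad(a')^{-1}y$, the chain rule gives
\[
L_y\psi(g)=f(y'D_1D')(aga')+f\big((D_1y'-y'D_1)D'\big)(aga')=\breve f(sgys').
\]
The general case follows by iteration.
\end{proof}

\subsection{Matrix coefficients}
A pre-representation defines a $*$-representation $gD\mapsto\pi(g)\rho(D)$ of $\Smi$ on $\sB$. The \emph{matrix coefficient} of $u,w\in\sB$ is
\[
\varphi_{u,w}(gD):=\la\pi(g)\rho(D)u,w\ra.
\]

\begin{lemma}\label{lem-coef}
We have $\varphi_{u,w}=\breve f$ for a smooth superfunction $f$. If the pair and the vector $w$ are analytic, then $f$ is analytic. If $u=w$ is homogeneous, then $f$ is positive definite.
\end{lemma}

\begin{proof}
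Define $f$ by $\breve f=\varphi_{u,w}$. Clearly $L_yf(D)=f(yD)$, and
\begin{equation}\label{eq-fn}
f^{[n]}(x_1,\ldots,x_n,g)=\la\rho(x_1\cdots x_n)u,\pi(g)^{-1}w\ra.
\end{equation}
Since $u$ is smooth, Lemma \ref{lem-cont} shows that the first entry is a continuous multilinear map. This proves the first two assertions. The last one holds because $\Smi$ acts by a $*$-representation that respects parity.
\end{proof}

The converse, at the level of pre-representations, needs no hypothesis on the pair.

\begin{proposition}\label{prop-pre}
Let $(G,\g)$ be any Harish--Chandra pair, and let $f\in\Hom_{\gev}(\Ug,C^\infty(G,\C))$ be positive definite.
\begin{itemize}
\item[(i)] $f$ is a smooth superfunction. There are a pre-representation $(\pi,\rho,\sH,\sB)$ and an even vector $v\in\sB$ such that $\breve f=\varphi_{v,v}$ and $\sB$ is spanned by the vectors $\pi(g)\rho(D)v$.
\item[(ii)] If the pair is analytic and $f(1)$ is analytic near $\one$, then $f$ is an analytic superfunction and $\sB\subseteq\sH^\omega$.
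\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We begin with the usual algebraic construction \cite[Sec. 6.6]{NS}. Let $\sB\subseteq\C^\Smi$ be the span of the functions $\varphi_s(t):=\breve f(ts)$. It has the inner product $\la\varphi_s,\varphi_t\ra:=\breve f(t^*s)$, and $t\cdot\varphi_s:=\varphi_{ts}$ is a $*$-representation of $\Smi$. Let $\sH$ be the completion of $\sB$ and $v:=\breve f$.

Since $\varphi_{gD}$ is linear in $D$, restriction to $\Ug$ gives a linear representation $\rho$. Restriction to $G$ gives a unitary representation $\pi$ on $\sH$. We grade $\sB$ by the parity of $D$. The two parts are orthogonal because $f$ vanishes on odd elements. Thus $\rho$ is a $*$-representation, Definition \ref{def-rep}(iv) holds, and $\breve f(gD)=\la\pi(g)\rho(D)v,v\ra$.

\textbf{Step 2.} We have $\la\pi(g)v,v\ra=f(1)(g)$. By Corollary \ref{cor-vec} the vector $v$ is smooth, and in case (ii) it is analytic. For $E\in\Uev$,
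\[
\|\rho(E)v\|^2=f(E^*E)(\one)=\big(L_{E^*E}f(1)\big)(\one)=\|\dd\pi(E)v\|^2.
\]
So the multilinear maps $\rho(y_1\cdots y_n)v$ on $\gev^{\,n}$ are continuous, and Lemma \ref{lem-cont} applies to $v$. Formula \eqref{eq-fn} with $u=w=v$ now shows that $f$ is a smooth superfunction, and an analytic one in case (ii).

\textbf{Step 3.} We have $\la\pi(g)\varphi_s,\varphi_t\ra=\breve f(t^*gs)$. Lemma \ref{lem-chain} and Corollary \ref{cor-vec} give $\sB\subseteq\sH^\infty$, and $\sB\subseteq\sH^\omega$ in case (ii). Differentiating at $g=\one$ gives
\[
\la\dd\pi(y)\varphi_s,\varphi_t\ra=\breve f(t^*ys)=\la\rho(y)\varphi_s,\varphi_t\ra\qquad(y\in\gev).
\]
Hence $\rho(y)=\dd\pi(y)|_\sB$.
\end{proof}

\subsection{Cyclic representations}
An even vector $v$ in the domain of a smooth or analytic unitary representation is \emph{cyclic} if the vectors $\pi(g)\rho(D)v$ span a dense subspace.

\begin{theorem}\label{thm-gns}
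Let $(G,\g)$ be a Harish--Chandra pair satisfying {\upshape(E)}, and let $f\in\Hom_{\gev}(\Ug,C^\infty(G,\C))$ be positive definite.
\begin{itemize}
\item[(i)] There is a smooth unitary representation $(\pi,\rho^\pi,\sH)$ with a cyclic vector $v$ such that $\breve f=\varphi_{v,v}$.
\item[(ii)] Any two such representations are intertwined by an even unitary operator that matches the cyclic vectors.
\item[(iii)] Suppose that the pair is analytic and $f(1)$ is analytic near $\one$. Then $v\in\sH^\omega$, and $\rho^\pi$ restricts to an analytic unitary representation on $\sH^\omega$. This representation is unique in the sense of {\upshape(ii)}.
\end{itemize}
Consequently $v\mapsto\varphi_{v,v}$ is a bijection from equivalence classes of smooth (resp., analytic) unitary representations with a cyclic vector onto positive definite smooth (resp., analytic) superfunctions.
\end{theorem}

\begin{proof}
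Existence in (i) and (iii) follows by applying Theorem \ref{thm-stab} to the pre-representation of Proposition \ref{prop-pre}.

Let $(\pi',\rho',\sH')$, with cyclic vector $v'$, be a second representation with $\varphi_{v',v'}=\breve f$. The assignment $\pi'(g)\rho'(D)v'\mapsto\pi(g)\rho(D)v$ preserves inner products. It extends to an even unitary operator $T:\sH'\to\sH$ that intertwines $\pi'$ and $\pi$. So $T$ matches the spaces of smooth vectors and of analytic vectors, and $T\rho'(\cdot)T^{-1}$ extends $\rho$. By the uniqueness in Theorem \ref{thm-stab} it equals $\rho^\pi$. The last assertion now follows from Lemma \ref{lem-coef}.
\end{proof}

\begin{remark}
Let $\mathcal G$ be a Lie supergroup in the sense of \cite[Sec. 4]{NS}. Its underlying Lie group has an exponential map by definition, so its Harish--Chandra pair satisfies (E). By \cite[Thm 5.12]{NS}, $C^\infty(G,\g)$ is the space of smooth superfunctions on $\mathcal G$. Theorem \ref{thm-gns} therefore applies to every such $\mathcal G$. Proposition \ref{prop-pre}(ii) extends the automatic analyticity statement \cite[Cor. 6.17]{NS} to all analytic pairs, with or without (E).
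\end{remark}

\section{Integrable linear functionals}\label{sec-mom}

In this section $(G,\g)$ is an analytic pair and $G$ is 1-connected. A linear functional $\lambda$ on $\Ug$ is \emph{positive} if it vanishes on odd elements and $\lambda(D^*D)\ge0$ for all $D$. It is \emph{integrable} if $\lambda(D)=\la\rho(D)v,v\ra$ for some analytic unitary representation and some homogeneous $v\in\sH^\omega$.

\subsection{The even part}
We use the monodromy principle \cite[Ch. II, \S VII, Thm 3]{Ch}. Let $V\subseteq G$ be a connected open neighborhood of $\one$. The principle says that a map from $V$ into a group extends to a homomorphism on $G$ if it is multiplicative whenever $g,g',gg'\in V$.

\begin{proposition}\label{prop-even}
Let $\phi$ be an analytic function near $\one\in G$ such that $L_{E^*E}\phi(\one)\ge0$ for all $E\in\Uev$. Then there are a unitary representation $(\pi_0,\sK)$ of $G$ and $w\in\sK^\omega$ with $\phi(g)=\la\pi_0(g)w,w\ra$ near $\one$.
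\end{proposition}

\begin{proof}
By \eqref{eq-jets} and \eqref{eq-grpker}, $\one$ is a positive point of $\phi(h^{-1}g)$. Lemma \ref{lem-ank} gives a connected open neighborhood $W$ of $\one$ and an analytic map $F:W\to\sK$ with
\[
\la F(g),F(h)\ra=\phi(h^{-1}g).
\]
We may assume that $F(W)$ is total in $\sK$. By the identity theorem, $F(W')$ is then total for every nonempty open $W'\subseteq W$.

Choose a connected symmetric open neighborhood $V$ of $\one$ with $V^3\subseteq W$. For $g\in V^2$ the assignment $F(h)\mapsto F(gh)$, $h\in V$, preserves inner products, and its domain and range are total. It defines a unitary operator $\pi_0(g)$. If $g,g'\in V$, then $\pi_0(g)\pi_0(g')$ and $\pi_0(gg')$ agree on the total set $F(V\cap g'^{-1}V)$, so they are equal. By the monodromy principle $\pi_0|_V$ extends to a unitary representation of $G$. The vector $w:=F(\one)$ satisfies $\pi_0(g)w=F(g)$ on $V$, so it has the required properties.
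\end{proof}

\subsection{The integrability criterion}

\begin{theorem}\label{thm-moment}
Let $(G,\g)$ be an analytic Harish--Chandra pair with $G$ 1-connected. For a linear functional $\lambda$ on $\Ug$ the following are equivalent.
\begin{itemize}
\item[(i)] $\lambda$ is positive, and there is an analytic function $\phi$ near $\one\in G$ with $\lambda(E)=L_E\phi(\one)$ for all $E\in\Uev$.
\item[(ii)] There is a positive definite $f\in C^\omega(G,\g)$ with $\lambda(D)=f(D)(\one)$ for all $D\in\Ug$.
\end{itemize}
If {\upshape(E)} holds, they are also equivalent to the following.
\begin{itemize}
\item[(iii)] $\lambda$ is integrable.
\end{itemize}
\end{theorem}

\begin{proof}
For (ii)$\Rightarrow$(i) take $\phi=f(1)$. Under (E), the equivalence of (ii) and (iii) follows from Theorem \ref{thm-gns} and Lemma \ref{lem-coef}. It remains to prove (i)$\Rightarrow$(ii).

\textbf{Step 1.} Divide $\Ug$ by the null space of the form $\lambda(D'^*D)$, and let $\sH_\lambda$ be the completion. Left multiplication gives a $*$-representation $\rho$ on the quotient. The class $v$ of $1$ satisfies $\lambda(D)=\la\rho(D)v,v\ra$.

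Let $(\pi_0,\sK)$ and $w$ be as in Proposition \ref{prop-even}. For $E\in\Uev$ we have
\[
\|\dd\pi_0(E)w\|^2=\lambda(E^*E)=\|\rho(E)v\|^2.
\]
Hence there is a partial isometry $J:\sK\to\sH_\lambda$ with $J\dd\pi_0(E)w=\rho(E)v$. In particular Lemma \ref{lem-cont} applies to $v$.

\textbf{Step 2.} Define
\[
f(D)(g):=\la\rho(D)v,J\pi_0(g)^{-1}w\ra.
\]
By Step 1 all the functions $f^{[n]}$ are analytic. For $E\in\Uev$,
\[
\big(L_Ef(D)\big)(\one)=\la\rho(D)v,J\dd\pi_0(E^*)w\ra=\lambda(ED).
\]
Thus $L_yf(D)$ and $f(yD)$ have the same derivatives at $\one$ for $y\in\gev$, and so they are equal. In the same way $f(D)=0$ for odd $D$. Hence $f\in C^\omega(G,\g)$ and $f(D)(\one)=\lambda(D)$.

\textbf{Step 3.} Fix $D_1,\ldots,D_n\in\Ug$ and consider the kernel
\[
K(\mathbf g,\mathbf h):=\sum_{j,k}\breve f\big(D_j^*\,h_j^{-1}g_k\,D_k\big),\qquad\mathbf g,\mathbf h\in G^n.
\]
It is analytic by Lemma \ref{lem-chain}. Let $E$ belong to the complex enveloping algebra of $\Lie(G^n)$, and let $E_k\in\Uev$ be its image under the homomorphism induced by the $k$-th projection. By \eqref{eq-grpker} and Lemma \ref{lem-chain},
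\[
K(\delta_E,\delta_E)=\sum_{j,k}\lambda(D_j^*E_j^*E_kD_k)=\lambda(D^*D)\ge0,\qquad D:=\sum_kE_kD_k.
\]
So the identity of $G^n$ is a positive point of $K$. Since $G^n$ is connected, every point is positive by Lemma \ref{lem-ank}(ii). In particular
\[
\sum_{j,k}\breve f\big((g_jD_j)^*g_kD_k\big)=K(\mathbf g,\mathbf g)\ge0\qquad(\mathbf g\in G^n).
\]
Scalars can be absorbed into the $D_k$, so $f$ is positive definite.
\end{proof}

An analytic Lie group is a \emph{BCH--Lie group} if it has an exponential map that is an analytic diffeomorphism near $0$.

\begin{corollary}\label{cor-bch}
Let $(G,\g)$ be an analytic pair, where $G$ is a 1-connected BCH--Lie group. For a positive functional $\lambda$ the following are equivalent.
\begin{itemize}
\item[(i)] $\lambda$ is integrable.
\item[(ii)] There are a nonempty open set $O\subseteq\gev$ and $C>0$ such that $|\lambda(y^n)|\le C^{n+1}n!$ for all $y\in O$ and $n\ge0$.
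\end{itemize}
If $\gev$ is a Baire space, they are also equivalent to the following.
\begin{itemize}
\item[(iii)] Each function $y\mapsto\lambda(y^n)$ is continuous on $\gev$, and for each $y\in\gev$ the series $\sum_n\lambda(y^n)t^n/n!$ has positive radius of convergence.
\end{itemize}
\end{corollary}

\begin{proof}
Put $P_n(y):=\lambda(y^n)/n!$. If (i) holds, then $\sum_nP_n$ is the Taylor series of the analytic function $y\mapsto\la\pi(e^y)v,v\ra$. Cauchy's estimates give (ii) and (iii). If (iii) holds, the closed sets $\{y:|P_n(y)|\le k^{n+1}\text{ for all }n\}$, $k\in\N$, cover $\gev$. In a Baire space one of them has an interior point, which gives (ii).

Assume (ii). Choose $y_0$ and a continuous seminorm $p$ with $y_0+\{p\le1\}\subseteq O$. The symmetric multilinear form of $P_n$ is
\[
\widetilde P_n(h_1,\ldots,h_n)=\frac1{2^nn!}\sum_{\eps\in\{\pm1\}^n}\eps_1\cdots\eps_n\,P_n\Big(y_0+\sum_j\eps_jh_j\Big).
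\]
Taking $p(h_j)\le1/n$ and using $n^n\le e^nn!$, we obtain
\[
|\widetilde P_n(h_1,\ldots,h_n)|\le C(Ce)^np(h_1)\cdots p(h_n).
\]
Hence $\sum_nP_n$ converges uniformly on a neighborhood of $0$ in $\g_{\overline0,\C}$, and $\phi(e^y):=\sum_nP_n(y)$ defines an analytic function near $\one$. It satisfies $L_y^n\phi(\one)=\lambda(y^n)$. The powers $y^n$ span $\Uev$, so Theorem \ref{thm-moment} applies.
\end{proof}

\begin{remark}
A functional that is weakly analytic in the sense of \cite[Def. 7.1]{NS} satisfies (iii). Combining the corollary with \cite[Thm 7.3]{NS}, we see that for positive functionals weak and strong analyticity coincide whenever $\g$ is Fr\'echet and $G$ is a 1-connected BCH--Lie group. This was known for Banach pairs \cite[Cor. 7.4]{NS}.
\end{remark}

\section{A counterexample without an exponential map}\label{sec-ex}

By \eqref{eq-basic}, the odd operators of a smooth unitary representation annihilate all $G$-fixed vectors. Their ranges are therefore orthogonal to these vectors. We construct a pre-representation in which this orthogonality fails.

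\subsection{A second smooth structure on $c_0$}
Let $I$ be a countably infinite set with a finite-to-one map $I\to\N=\{1,2,\ldots\}$, $\alpha\mapsto n_\alpha$. Let $\sE(I)$ be the Fr\'echet space of real families $w=(w_\alpha)$ with
\[
\|w\|_\eps:=\sup_\alpha|w_\alpha|e^{-\eps n_\alpha}<\infty\qquad\text{for all }\eps>0.
\]
Pointwise multiplication is jointly continuous on $\sE(I)$. The family $\mathbf n:=(n_\alpha)$ is invertible in $\sE(I)$, and the Banach space $c_0(I)$ embeds continuously. Functions of one variable are applied entrywise.

\begin{lemma}\label{lem-sinh}
The map $\sigma(y):=\sinh(\mathbf ny)$ is a homeomorphism from $c_0(I)$ onto $\sE(I)$. For a manifold $M$ and a map $F:M\to c_0(I)$, the composition $\sigma\circ F$ is smooth if and only if $F$ is continuous into $c_0(I)$ and smooth into $\sE(I)$.
\end{lemma}

\begin{proof}
A family $w$ lies in $\sE(I)$ exactly when $\log(1+|w_\alpha|)=o(n_\alpha)$. So $\sigma$ is bijective, with inverse $\mathbf n^{-1}\arsinh w$. Fix $y\in c_0(I)$. For $\|y'-y\|_\infty\le\eps/2$ the mean value theorem gives
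\[
\|\sigma(y')-\sigma(y)\|_\eps\le\|y'-y\|_\infty\,\sup_\alpha n_\alpha e^{n_\alpha(|y_\alpha|-\eps/2)},
\]
and the supremum is finite. Thus $\sigma$ is continuous. The same estimate holds for $y\mapsto\cosh(\mathbf ny)$. In the other direction,
\[
|\arsinh a-\arsinh b|\le2\arsinh\tfrac{|a-b|}2\le2\log(1+|a-b|).
\]
Since $1+\delta e^{\eps n}\le(1+\delta)e^{\eps n}$, this yields
\[
\|\sigma^{-1}(w')-\sigma^{-1}(w)\|_\infty\le2\log(1+\|w'-w\|_\eps)+2\eps\qquad(\eps>0).
\]
Hence $\sigma^{-1}$ is continuous.

For the second assertion we work in a chart of $M$. A continuous map $\Phi$ into $\sE(I)$ is $C^1$ if its coordinates are $C^1$ and their differentials form a continuous $\sE(I)$-valued map. Indeed, the identity $\Delta_t\Phi=\int_0^1\dd\Phi(m+sth,h)\,ds$ holds in each coordinate, and the integral exists in the complete space $\sE(I)$.

Suppose that $F$ is continuous into $c_0(I)$ and smooth into $\sE(I)$. Then $S:=\sinh(\mathbf nF)$ and $C:=\cosh(\mathbf nF)$ are continuous into $\sE(I)$, and in each coordinate
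\[
\dd S=\mathbf nC\,\dd F,\qquad\dd C=\mathbf nS\,\dd F.
\]
By induction on $k$, both maps are $C^k$.

Conversely, suppose that $w:=\sigma\circ F$ is smooth. Then $F$ is continuous into $c_0(I)$. The map $R:=(1+w^2)^{-1/2}$ is continuous into $\sE(I)$, because $(1+t^2)^{-1/2}$ is a Lipschitz function of $t$. In each coordinate
\[
\dd R=-wR^3\,\dd w,\qquad\dd F=\mathbf n^{-1}R\,\dd w.
\]
By induction $R$ is smooth, and then so is $F$.
\end{proof}

\begin{remark}
With $\sigma$ as a global chart, the additive group of $c_0(I)$ becomes an abelian Lie group modeled on $\sE(I)$. In this chart the product is $w\sqrt{1+w'^2}+w'\sqrt{1+w^2}$. A one-parameter subgroup tangent to $\mathbf n$ would be $t\mapsto\sinh(t\mathbf n)$, which leaves $\sE(I)$. So this Fr\'echet--Lie group has no exponential map. In particular, the description of connected abelian Lie groups as quotients of their Lie algebras requires an exponential map, a hypothesis that is omitted in the remark at the end of \cite[Sec. 2]{HS}.
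\end{remark}

\subsection{An algebra of matrices}
Let $\cA$ be the Fr\'echet space of complex matrices $X=(X_{jk})_{j,k\in\N}$ with
\[
\|X\|_\eps:=\sup_{j,k}|X_{jk}|\,e^{|j-k|-\eps(j+k)}<\infty\qquad\text{for all }\eps>0.
\]
The quantity $|j-l|+|l-k|$ is always at least $|j-k|$. For $l>m:=\max(j,k)$ it equals $|j-k|+2(l-m)$. Splitting the sum over $l$ at $m$ gives
\[
\|XY\|_{4\eps}\le C_\eps\|X\|_\eps\|Y\|_\eps\qquad(0<\eps\le\tfrac14).
\]
So $\cA$ is a unital $*$-algebra with jointly continuous product. It contains all band matrices with polynomially bounded entries.

The algebra $\cA$ acts continuously on $\sE(\N)_\C$, where $n_j:=j$. Let $e_1$ be the first unit vector. The subspace $\sB_0:=\cA e_1$ is invariant and consists of exponentially decaying sequences. It is dense in $\ell^2$, and $X\mapsto Xb$ is continuous from $\cA$ to $\ell^2$ for each $b\in\sB_0$. By absolute convergence,
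\begin{equation}\label{eq-pair}
\la Xb,u\ra=\la b,X^*u\ra\qquad(X\in\cA,\ b\in\sB_0,\ u\in\sE(\N)_\C).
\end{equation}

Put $\xi:=(1/j)_{j\in\N}\in\ell^2$ and consider the closed $*$-subalgebra
\[
\cI:=\{X\in\cA\ :\ X\xi=X^*\xi=0\}.
\]
Define $T\in\cA$ by $(Tu)_j:=ju_j-(j+1)u_{j+1}$. Then $T\xi=0$ and $(T^*u)_j=j(u_j-u_{j-1})$, with $u_0:=0$. On $\N^2$ we use the weight $n_{(j,k)}:=j+k$. For $y\in\sE(\N^2)_\C$ set
\[
\widehat y_{jk}:=(jk)^{-2}e^{-|j-k|}y_{jk},\qquad\Theta(y):=T^*\,\widehat y\,T.
\]

\begin{lemma}\label{lem-theta}
The map $\Theta:\sE(\N^2)_\C\to\cI$ is a topological linear isomorphism that commutes with adjoints. The space $\cC:=\Theta(c_0(\N^2)_\C)$, with the topology of $c_0$, is a Banach $*$-algebra for the product of $\cA$.
\end{lemma}

\begin{proof}
The map $y\mapsto\widehat y$ is an isomorphism onto $\cA$, and $Y\mapsto T^*YT$ is continuous from $\cA$ to $\cI$. Given $X\in\cI$, put $X'_{jk}:=X_{jk}/(jk)$. All row and column sums of $X'$ vanish. The equation $X=T^*YT$ reads
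\[
X'_{jk}=Y_{jk}-Y_{j-1,k}-Y_{j,k-1}+Y_{j-1,k-1},
\]
where entries with an index $0$ are zero. Its unique solution is $Y_{jk}=\sum_{j'\le j}\sum_{k'\le k}X'_{j'k'}$. For $j\le k$ and $\eps<1$, the vanishing of the row sums gives
\[
|Y_{jk}|\le\sum_{j'\le j}\sum_{k'>k}|X'_{j'k'}|\le C_\eps\|X\|_\eps\,e^{-(k-j)+\eps(j+k)}.
\]
For $j\ge k$ we use the column sums. Hence $Y\in\cA$, and $Y$ depends continuously on $X$.

We have $\Theta(y)\Theta(y')=\Theta(y'')$, where $\widehat{y''}=\widehat y\,TT^*\,\widehat{y'}$. The matrix $TT^*$ is tridiagonal and $|(TT^*)_{ll'}|\le5l^2$. Therefore
\[
|y''_{jk}|\le5e\sum_{|l-l'|\le1}l'^{-2}|y_{jl}|\,|y'_{l'k}|\le\text{const}\cdot\|y\|_\infty\|y'\|_\infty.
\]
If $y$ and $y'$ have finite support, then so has $y''$. By density, $c_0$ is closed under this product.
\end{proof}

\subsection{The Lie group}
Let $\cC^+:=\C1\oplus\cC\subseteq\cA$ be the unitization of $\cC$, and set
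\[
H:=\{g\in1+\cC\ :\ g^*g=gg^*=1\}.
\]
This is a topological group in the norm topology. Let $\cI_s$ and $\cC_s$ be the skew-hermitian parts of $\cI$ and $\cC$. On them we use the real coordinates $\operatorname{Re}y_{jk}$ ($j<k$) and $\operatorname{Im}y_{jk}$ ($j\le k$) supplied by $\Theta$, with weight $j+k$. These identify the inclusion $\cC_s\subseteq\cI_s$ with $c_0(I)\subseteq\sE(I)$ for a suitable $I$. So Lemma \ref{lem-sinh} provides a homeomorphism $\sigma:\cC_s\to\cI_s$.

\begin{proposition}\label{prop-group}
The group $H$ has a Fr\'echet--Lie group structure for which the inclusion $H\to\cA$ is smooth. The differential of the inclusion at $1$ is a topological isomorphism $\Lie(H)\to\cI_s$. Under it the adjoint action is conjugation and the bracket is the commutator.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Call a map $F$ from a manifold into $\cC^+$ \emph{admissible} if it is continuous into $\cC^+$ and smooth into $\cA$. Sums, products and adjoints of admissible maps are admissible.

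If $F$ is admissible and its values are invertible in $\cC^+$, then its pointwise inverse $F^{-1}$ is admissible. Indeed, $F^{-1}$ is continuous into the Banach algebra $\cC^+$, and
\[
\Delta_t(F^{-1})=-F(m+th)^{-1}(\Delta_tF)F(m)^{-1}.
\]
Hence $\dd(F^{-1})=-F^{-1}(\dd F)F^{-1}$ in $\cA$, and smoothness follows by induction. Finally, by Lemma \ref{lem-sinh} a $\cC_s$-valued map $F$ is admissible if and only if $\sigma\circ F$ is smooth.

\textbf{Step 2.} Consider the open sets
\[
O:=\{X\in\cC_s:1-X\text{ is invertible}\},\qquad O':=\{g\in H:1+g\text{ is invertible}\},
\]
where invertibility refers to $\cC^+$. The Cayley transform $\kappa(X):=(1+X)(1-X)^{-1}$ is a homeomorphism $O\to O'$ with inverse $g\mapsto(g-1)(g+1)^{-1}$. For $g\in H$ define the homeomorphism
\[
\chi_g:\sigma(O)\to gO',\qquad\chi_g(w):=g\,\kappa(\sigma^{-1}(w)).
\]
Its domain is open in $\cI_s$. By Step 1, a map $F$ with values in $gO'$ is admissible if and only if $\chi_g^{-1}\circ F$ is smooth.

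In particular each $\chi_g$ is admissible, and so the transition maps are smooth. We obtain a manifold structure on $H$ for which a map into $H$ is smooth exactly when it is admissible. The multiplication and the inversion $g\mapsto g^*$ are therefore smooth, and so is the inclusion into $\cA$.

\textbf{Step 3.} As a map into $\cA$, $\chi_1$ has differential $w\mapsto2\mathbf n^{-1}w$ at $0$. This is a topological automorphism of $\cI_s=\sE(I)$. Differentiating $ghg^{-1}$ in $\cA$, first in $h$ and then in $g$, gives the remaining assertions.
\end{proof}

\subsection{The superfunction}

\begin{theorem}\label{thm-counter}
There are a Harish--Chandra pair $(G,\g)$, with $\g$ a Fr\'echet space, and a positive definite $f\in C^\infty(G,\g)$ such that $\breve f$ is not a matrix coefficient $\varphi_{w,w'}$ of any smooth unitary representation of $(G,\g)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Put $G:=H\times H$, embedded diagonally in $M_2(\cA)$, so that $\gev=\{\diag(X_0,X_1):X_0,X_1\in\cI_s\}$. Consider the closed subspace
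\[
\mathcal J:=\{Z\in\cA\ :\ Z\xi\in\C\xi,\ Z^*\xi=0\}
\]
and let $\god$ consist of the matrices
\[
x_Z:=e^{i\pi/4}\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad Z\in\mathcal J.
\]
For the supercommutator and for conjugation we compute
\begin{align*}
[x_Z,x_{Z'}]&=i\,\diag(ZZ'^*+Z'Z^*,\ Z^*Z'+Z'^*Z),\\
[\diag(X_0,X_1),x_Z]&=x_{X_0Z-ZX_1},\\
\Ad(g_0,g_1)x_Z&=x_{g_0Zg_1^{-1}}.
\end{align*}
For $Z,Z'\in\mathcal J$, both $ZZ'^*$ and $Z^*Z'$ annihilate $\xi$. Elements of $\cI$ annihilate $\xi$, and elements of $H$ fix it. So the first expression lies in $\gev$ and the other two lie in $\god$. By Proposition \ref{prop-group} and the continuity of the product in $\cA$, $(G,\g)$ is a Harish--Chandra pair. The space $\g$ is closed in $M_2(\cA)$, hence Fr\'echet.

\textbf{Step 2.} Let $G$ and $\g$ act by matrix multiplication on $\sB:=\sB_0\oplus\sB_0$, and call the actions $\pi$ and $\rho$. The first summand is even and the second is odd. By \eqref{eq-pair}, $\rho$ is a $*$-representation and $\pi$ extends to a unitary representation on $\sH:=\ell^2\oplus\ell^2$. The same formula shows that $\pi$ fixes $(0,\xi)$.

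For $b\in\sB$ the orbit map is the smooth inclusion $G\to M_2(\cA)$ followed by the continuous linear map $X\mapsto Xb$. Hence $\sB\subseteq\sH^\infty$ and $\dd\pi=\rho$ on $\gev$, and we have a pre-representation. Take $b:=(e_1,0)$. By Lemma \ref{lem-coef}, $\varphi_{b,b}=\breve f$ for a positive definite $f\in C^\infty(G,\g)$.

\textbf{Step 3.} Let $P$ be the diagonal matrix with $P_{jj}:=j\sum_{k\le j}k^{-2}$, and put $Z:=T^*P$. Then
\[
Z^*\xi=PT\xi=0,\qquad(Z\xi)_j=j\cdot j^{-2}=\xi_j,\qquad Z^*e_1=e_1.
\]
So $Z\in\mathcal J$. With $x:=x_Z$, the vector $u:=\rho(x)b=e^{i\pi/4}(0,e_1)$ is not orthogonal to $(0,\xi)$. If $Q$ denotes the orthogonal projection onto the $G$-fixed vectors of $\sH$, then $Qu\ne0$.

\textbf{Step 4.} Suppose that $\breve f=\varphi_{w,w'}$ for a smooth unitary representation $(\pi',\rho',\sH')$. Put $u_1:=\rho'(x)w$ and $u_2:=\rho'(x)w'$. Evaluating $\breve f$ at $x^*gx\in\Smi$ gives
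\begin{equation}\label{eq-two}
\la\pi(g)u,u\ra=\la\pi'(g)u_1,u_2\ra\qquad(g\in G).
\end{equation}
Every $G$-fixed vector of $\sH'$ is smooth, and by \eqref{eq-basic} it is annihilated by $\rho'(x)$. It is therefore orthogonal to $u_1$. So the projection of $(u,u_1)$ onto the fixed vectors of $\sH\oplus\sH'$ is $(Qu,0)$.

Let $\mathscr W$ be the closed span of the $G$-orbit of $(u,u_1)$. The projection onto $\mathscr W$ commutes with $G$, and hence with the projection onto the fixed vectors. Thus $(Qu,0)\in\mathscr W$. By \eqref{eq-two}, $\mathscr W$ is orthogonal to $(u,-u_2)$. This gives $\|Qu\|^2=\la Qu,u\ra=0$, which contradicts Step 3.
\end{proof}

\end{document}
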